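\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\peq}{\overset{\scriptscriptstyle?}{=}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\Succ}{\mathsf{S}}
\newcommand{\mgu}{m.g.u.\@}

\title{Classifying universe level equations\\
through cancellation of flat parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proof assistants with universe polymorphism have to solve equations between
universe levels, which are built from variables using zero, successor and
maximum. Felicissimo and Blanqui determined which of these equations have a
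most general unifier, which are solvable without having one, and which are
unsolvable. The hard part of their theorem says that no non-trivial equation
outside two explicit families has a most general unifier. They prove it by a
case analysis on the coefficients and on the number of variables.

In this paper we replace that analysis by one cancellation lemma. If a unifier
sends the variables of coefficient zero to joins of variables, then it remains
a unifier when those variables are deleted from the equation, and also when
their coefficient is raised to one. This leads to a short, self-contained proof
of the whole classification, including the explicit most general unifiers.
\end{abstract}

\noindent\textit{Key words and phrases:} Universe Levels, Universe
Polymorphism, Equational Unification, Most General Unifiers.

\section{Introduction}

Universe polymorphism lets a definition be written once and used in every
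universe of a type theory. When the universe levels of such a definition are
left implicit, the proof assistant has to recover them from the equations that
arise during type checking. Ideally it finds a most general unifier (\mgu{}),
so that no later use of the definition is ruled out.

\paragraph*{Equations between levels}
This is not always possible. The equation $i\sqcup j\peq i\sqcup k$ has a
\mgu{}, whereas $1+i\peq j\sqcup k$ is solvable and has none; both examples are
discussed in \cite[Section~5]{BCDE23} and in \cite{FB24}. While studying the
translation of impredicative proofs to \textsc{Agda}, and continuing work with
Barnawal \cite{FBB23}, Felicissimo and Blanqui settled the question for every
single equation \cite[Section~6.2]{FB24}. Their result, stated below as
Theorem~\ref{thm:main}, is that the non-trivial equations with a \mgu{} form two
families. After normalization, either the equation defines one of its
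variables, or it contains no successor.

\paragraph*{The original proof}
The only proof we know of is that of \cite{FB24}. It follows a decision tree
with six leaves, branching on the constants of the two sides, on the number of
variables of one side, and on the coefficient of a lone variable. At three
leaves the existence of a \mgu{} has to be refuted. Each of these has its own
argument, and one of them splits again. Together they use a three-part auxiliary
lemma and seven test substitutions.

\paragraph*{A cancellation argument}
We need none of these three arguments. Call a level \emph{flat} if it is a join
of variables, and suppose that an equation containing a successor has a \mgu{}
We ask one question: does the \mgu{} send all variables of coefficient zero to
flat levels? If it does, a cancellation lemma shows that the equation is
trivial. If it does not, one of these variables is positive in every numerical
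solution, and the equation must be a definition of that variable.

\paragraph*{Outline}
Section~\ref{sec:levels} sets up levels and their unifiers, and
Section~\ref{sec:informal} shows the idea on two examples.
Section~\ref{sec:main} states and proves the theorem, with the new argument in
Subsection~\ref{subsec:cancel}. Section~\ref{sec:conc} concludes.

\paragraph*{Relation to earlier work}
Everything we use is proved here, but several ingredients are borrowed.
\begin{enumerate}
\item Canonical forms of levels appear in \cite{Voe14,Gen20,Bla22}. Canonical
  forms of equations are from \cite{FB24}.
\item Subsections~\ref{subsec:mgu} and~\ref{subsec:unsolvable} are condensed
  versions of arguments of \cite{FB24} and use the same witnesses. As noted
  there, the successor-free case goes back to unification in commutative
  idempotent monoids \cite{BB88}.
\item Flat levels are also used in \cite{FB24}, as is the device of raising a
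  variable of coefficient zero to the common value of the two sides. Testing a
  \mgu{} against further equations that it satisfies is standard in the study
  of admissible rules; see for instance \cite{Ghi99}.
\end{enumerate}
Our contribution is Lemma~\ref{lem:cancel} and its use in
Proposition~\ref{prop:flat}, which treats all the negative cases at once.

\section{Universe levels}\label{sec:levels}

\emph{Levels} are the terms $l::=i\mid 0\mid \Succ\,l\mid l\sqcup l$, where $i$
ranges over an infinite set of variables. The equivalence $\simeq$ is the
equational theory in which $\sqcup$ is associative, commutative and idempotent
with neutral element $0$, and
\[
  \Succ(i\sqcup j)\simeq \Succ\,i\sqcup\Succ\,j,
  \qquad i\sqcup\Succ\,i\simeq\Succ\,i .
\]
We abbreviate $\Succ^n l$ to $n+l$ and $\Succ^n0$ to $n$. An empty join is $0$.
The result of applying a substitution $\theta$ to $l$ is written $l[\theta]$.
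A \emph{valuation} $v$ maps variables to $\mathbb N$, and $l(v)$ is the value of
$l$ when $\Succ$ and $\sqcup$ are read as successor and maximum.

A level is \emph{canonical} if it has the form
\[
  p\sqcup(n_1+i_1)\sqcup\dots\sqcup(n_m+i_m)
\]
with distinct variables $i_k$ and all $n_k\le p$. Its \emph{coefficients} are
the constant $p$ and, for each variable $i_k$, the number $n_k$.

\begin{prop}\label{prop:nf}
Every level is equivalent to a canonical level with the same variables. Two
levels are equivalent iff they have the same value at every valuation, iff their
canonical forms have the same coefficients.
\end{prop}
\begin{proof}
Distributing $\Succ$ over $\sqcup$ gives a join of terms $n$ and $n+i$. As
$n+i\simeq n+(i\sqcup0)\simeq(n+i)\sqcup n$, we may add $n$ next to each $n+i$.
As $(m+l)\sqcup(n+l)\simeq n+l$ for $m\le n$, we may then keep only the largest
constant and the largest term of each variable. The result is canonical.

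The axioms hold in $\mathbb N$, so equivalent levels have the same values. The
values determine the coefficients: $p$ is the value at the zero valuation, and
if $i$ is sent to a large $t$ and all other variables to $0$, the value is
$n_k+t$ when $i=i_k$ and $p$ when $i$ is absent. Finally, canonical levels with
the same coefficients differ only in the order of their terms.
\end{proof}

We write $l\at0$ for the constant of the canonical form of $l$, and $l\at i$ for
the coefficient of $i$, with $l\at i=-\infty$ if $i$ is absent. Joins are
computed by taking the coefficientwise maximum. The coefficientwise minimum of
two canonical levels is again canonical, and we denote it by $\sqcap$. Since
minimum distributes over maximum, levels modulo $\simeq$ form a distributive
lattice.

Let $l\peq r$ be an equation and $X$ its set of variables. It is \emph{trivial}
if $l\simeq r$. A \emph{unifier} is a substitution $\theta$ with
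$l[\theta]\simeq r[\theta]$. It is a \emph{\mgu{}} if for every unifier $\tau$
there is a $\sigma$ with $i[\tau]\simeq i[\theta][\sigma]$ for all $i\in X$. We
reserve the word \emph{solution} for a valuation $v$ with $l(v)=r(v)$.
Restricted to $X$, a solution is a unifier whose values are numerals.

By Proposition~\ref{prop:nf}, $\theta$ is a unifier iff $i\mapsto i[\theta](v)$
is a solution for every $v$. Hence equations with the same solutions have the
same unifiers. Taking $v=0$, every unifier $\theta$ yields a solution
$i\mapsto i[\theta]\at0$, which we call its \emph{base}.

\begin{lem}\label{lem:mgu}
Let $\theta$ be a \mgu{} of an equation with set of variables $X$.
\begin{enumerate}
\item If $\theta$ unifies a second equation with variables in $X$, then so does
  every unifier of the first, and in particular every solution.
\item The base of $\theta$ is below every solution, at each variable of $X$.
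\end{enumerate}
\end{lem}
\begin{proof}
On $X$, every unifier is an instance of $\theta$. Instantiation preserves
$\simeq$, and no instance of $i[\theta]$ takes a value below $i[\theta]\at0$.
\end{proof}

\section{An informal look at the obstruction}\label{sec:informal}

Consider first $1\sqcup j\peq1$. Since $j=0$ is a solution, a \mgu{} would send
$j$ to a join of variables. Such a join is absorbed by $1$ only if it is empty.
The \mgu{} would therefore still be a unifier after \emph{raising} the
coefficient of $j$, which gives $1\sqcup(1+j)\peq1$. The solution $j=1$ of the
original equation fails the raised one, so there is no \mgu{}

Consider next $1\sqcup(1+i)\sqcup j\peq1\sqcup j$. Again a \mgu{} would send $j$
to a join of variables. Such a join affects neither constants nor positive
coefficients. The \mgu{} would therefore still be a unifier after
\emph{deleting} $j$, which gives $1\sqcup(1+i)\peq1$. This time the solution
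$i=1$, $j=2$ is lost.

We will see that raising and deleting suffice in general.

\section{Classifying equations by their unifiers}\label{sec:main}

We begin with the normalization in terms of which the theorem is stated.

\begin{defi}\label{def:canon}
An equation is \emph{canonical} if (1) its two sides are canonical levels, (2) a
variable occurring on both sides has the same coefficient on both, and (3) one
of its coefficients, possibly a constant, is $0$.
\end{defi}

\begin{prop}\label{prop:canon}
Every equation can be brought to a canonical form with the same variables and
the same unifiers.
\end{prop}
\begin{proof}
First make both sides canonical. Next, whenever a variable $i$ has coefficients
$a<b$ on the two sides, delete the term $a+i$. At every valuation this term is
strictly below the opposite side, so the solutions do not change. Finally,
subtract the least coefficient of the equation from all its coefficients. This
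lowers both sides by the same amount, so again the solutions do not change.
\end{proof}

An equation and its canonical form thus have the same \mgu{}s, and one is
trivial iff the other is.

\begin{thm}[Felicissimo and Blanqui \cite{FB24}]\label{thm:main}
Take a non-trivial equation and consider its canonical form, up to exchanging
the two sides.
\begin{enumerate}
\item[(A)] The equation has a \mgu{} iff this form is one of the following.
  \begin{enumerate}
  \item[(i)] $l\peq n\sqcup i$ with $n<l\at0$. Then $i\mapsto l$ is a \mgu{}
  \item[(ii)] $0\sqcup\bigsqcup I_0\sqcup\bigsqcup I_1\peq
    0\sqcup\bigsqcup I_0\sqcup\bigsqcup I_2$, for pairwise disjoint finite sets
    of variables $I_0,I_1,I_2$. Let $E$ consist of the singletons $\{i\}$ with
    $i\in I_0$ and of the pairs $\{i,j\}$ whose elements lie in two different
    sets among $I_0,I_1,I_2$. For distinct variables $(x_e)_{e\in E}$, a \mgu{}
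    is
    \[
      i\mapsto\bigsqcup_{e\in E,\ i\in e}x_e
      \qquad(i\in I_0\cup I_1\cup I_2).
    \]
  \end{enumerate}
\item[(B)] It has no unifier iff this form is $l\peq n$ with $n<l\at0$.
\item[(C)] In all remaining cases it has a unifier but no \mgu{}
\end{enumerate}
\end{thm}

\begin{rem}
The substitution in (A.ii) is that of \cite{FB24} with different indices. The
four families of variables $x,y,z,v$ used there correspond to our singletons and
to our pairs from $I_0\times I_1$, $I_0\times I_2$ and $I_1\times I_2$.
\end{rem}

For the rest of the section we fix a canonical equation $l\peq r$, with its sides
ordered so that the constants $p=l\at0$ and $q=r\at0$ satisfy $p\ge q$.

\subsection{The two families with a \mgu{}}\label{subsec:mgu}

\begin{prop}\label{prop:mgu}
The substitutions given in (A.i) and (A.ii) are \mgu{}s.
\end{prop}
\begin{proof}
Call the substitution $\theta$.

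(i) All values of $l$ exceed $n$, so the equation has the same solutions, and
hence the same unifiers, as $l\peq i$. If $i$ occurs in $l$ then its coefficient
is $0$, so $l[\theta]\simeq l=i[\theta]$ and $\theta$ is a unifier. Any unifier
$\tau$ satisfies $i[\tau]\simeq l[\tau]=i[\theta][\tau]$, and
$j[\tau]=j[\theta][\tau]$ for $j\ne i$.

(ii) Every $e\in E$ meets both sides, so $\theta$ sends both to the join of all
the $x_e$. Given a unifier $\tau$, let $\sigma$ send $x_{\{i\}}$ to $i[\tau]$ and
$x_{\{i,j\}}$ to $i[\tau]\sqcap j[\tau]$. For $i\in I_0$, the singleton absorbs
the other terms, so $i[\theta][\sigma]\simeq i[\tau]$. For $i\in I_1$,
distributivity gives
\[
  i[\theta][\sigma]\simeq\bigsqcup_{j\in I_0\cup I_2}(i[\tau]\sqcap j[\tau])
  \simeq i[\tau]\sqcap r[\tau]\simeq i[\tau]\sqcap l[\tau]\simeq i[\tau].
\]
The case $i\in I_2$ is symmetric.
\end{proof}

\subsection{Equations without a unifier}\label{subsec:unsolvable}

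\begin{prop}\label{prop:solvable}
The following hold.
\begin{enumerate}
\item If $p=q$, the zero valuation is a solution.
\item For each variable $i$ of $r$, some solution vanishes outside $i$.
\item There is no unifier iff $p>q$ and $r$ has no variable.
\end{enumerate}
\end{prop}
\begin{proof}
Point (1) is clear. For (2), send $i$ to $p-r\at i$ and all other variables to
$0$. By Definition~\ref{def:canon}(2), no term on either side exceeds $p$. This
value is reached by the constant on the left and by the term of $i$ on the right.
For (3), if $p>q$ and $r$ has no variable, then $l(v)\ge p>q=r(v)$ for all $v$.
Otherwise (1) or (2) applies.
\end{proof}

\subsection{Cancelling flat parts}\label{subsec:cancel}

A level $f$ is \emph{flat} if $f\at0=0$, that is, if it is equivalent to a join
of variables. A level is \emph{steep} if each of its variables has a positive
coefficient. Joins of flat levels are flat, and every instance of a steep level
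is steep.

\begin{lem}[Cancellation]\label{lem:cancel}
Let $g,g'$ be steep and $f,f'$ be flat. If $g\sqcup f\simeq g'\sqcup f'$, then
\[
  g\simeq g'\qquad\text{and}\qquad g\sqcup(1+f)\simeq g'\sqcup(1+f').
\]
\end{lem}
\begin{proof}
At each variable, the coefficient of $f$ is $0$ or $-\infty$, while that of $g$
is positive or $-\infty$. So $g$ is obtained from the canonical form of
$g\sqcup f$ by deleting the variables of coefficient $0$, and $g\sqcup(1+f)$ is
obtained by changing every coefficient $0$, the constant included, to $1$. Both
levels are thus determined by $g\sqcup f$.
\end{proof}

Let $Z$ be the set of variables that have coefficient $0$ in $l$ or in $r$.

\begin{prop}\label{prop:flat}
Suppose that $p>0$ and $Z\ne\emptyset$. If $l\peq r$ has a \mgu{} $\theta$ whose
base vanishes on $Z$, then $l\simeq r$.
\end{prop}
\begin{proof}
Write $l\simeq g\sqcup f$ and $r\simeq g'\sqcup f'$, where $f$ and $f'$ collect
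the variables of $Z$ on each side, and $g$ and $g'$ collect the remaining terms.
Then $g$ and $g'$ are steep and contain no variable of $Z$. By hypothesis
$f[\theta]$ and $f'[\theta]$ are flat. Lemma~\ref{lem:cancel}, applied to
$l[\theta]\simeq r[\theta]$, shows that $\theta$ unifies
\begin{align}
  g&\peq g', \label{eq:delete}\\
  g\sqcup(1+f)&\peq g'\sqcup(1+f'). \label{eq:raise}
\end{align}
By Lemma~\ref{lem:mgu}(1), so does every unifier of $l\peq r$.

We first use \eqref{eq:raise} to show $f\simeq f'$. At the base of $\theta$, both
$f$ and $f'$ vanish, so $g$ and $g'$ have a common value $h\ge p>0$. Take
$j\in Z$ and change its value in the base from $0$ to $h$. Both $l$ and $r$ keep
the value $h$, so we still have a solution. At this solution, a side of
\eqref{eq:raise} has value $h+1$ if it contains $j$, and $h$ if it does not.
Hence $j$ occurs on both sides, and $f\simeq\bigsqcup Z\simeq f'$.

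We now use \eqref{eq:delete} to show $g\simeq g'$. Substitute $g\sqcup g'$ for
every variable of $Z$. This leaves $g$ and $g'$ unchanged. As $Z\ne\emptyset$, it
turns both $l$ and $r$ into $g\sqcup g'$, so it is a unifier. It therefore
unifies \eqref{eq:delete}, which says that $g\simeq g'$. Hence $l\simeq r$.
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (B) is Proposition~\ref{prop:solvable}(3), and part (C) follows from (A) and
(B). By Proposition~\ref{prop:mgu}, it remains to show that a non-trivial
canonical equation with a \mgu{} has form (i) or (ii).

If $p=0$, all coefficients are $0$ and the equation has form (ii). So let $p>0$.
Then $Z\ne\emptyset$: if $q>0$ this is Definition~\ref{def:canon}(3), and if
$q=0$ then $r$ has a variable by Proposition~\ref{prop:solvable}(3), necessarily
of coefficient $0$.

Since the equation is non-trivial, Proposition~\ref{prop:flat} gives a $j\in Z$
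at which the base of the \mgu{} is positive. By Lemma~\ref{lem:mgu}(2), every
solution is positive at $j$. The three points of
Proposition~\ref{prop:solvable} now show, in turn, that $p>q$, that $r$ has no
variable other than $j$, and that $r$ has a variable. Thus the equation is
$l\peq q\sqcup j$ with $q<l\at0$, which is form (i).
\end{proof}

\section{Conclusion}\label{sec:conc}

We have reproved the classification of Felicissimo and Blanqui with a single
argument in place of their separate non-existence proofs. The argument also
explains the two families. A non-trivial canonical equation that contains a
successor can have a \mgu{} only if some variable of coefficient zero is forced
to be positive, and this happens only when the equation defines that variable.

The construction of the solutions and unifiers in
Propositions~\ref{prop:solvable} and~\ref{prop:flat} depends on there being only
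one equation. We have not addressed the questions about systems raised in
\cite{FB24}, namely the unification type of the theory and the existence of a
complete algorithm. It would also be interesting to know whether a similar
cancellation holds for levels with the impredicative maximum, for which G\'eran
has given canonical forms \cite{Ger26}.

\end{document}
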